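\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Simp}{\mathcal{PLG}^{\operatorname{simp}}}

\begin{document}

\title{\textbf{On a Theorem of Cai and Govorov:\\
A Short Proof that $\hom(\cdot,H)$ Determines $H$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz showed in 1967 that a graph is determined by the numbers of
homomorphisms into it. Cai and Govorov extended this to twin-free graphs,
directed or undirected, with vertex and edge weights in any field of
characteristic $0$. Their theorem allows pinned vertices and uses only simple
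test graphs. We give a self-contained proof of the full theorem in under two
pages. We pin enough vertices to tell all vertices of the target graph apart,
and then read off the isomorphism from one identity, in which each side has a
single term. The proof also bounds the size of the test graphs, and it works in
characteristic $p$ whenever $p$ does not divide the number of automorphisms.
\end{abstract}

\section{Introduction}

Let $\hom(G,H)$ be the number of homomorphisms from a graph $G$ to a graph $H$.
A classical theorem of Lov\'asz~\cite{L67} says that the function
$\hom(\cdot,H)$ determines $H$ up to isomorphism. When $H$ carries vertex and
edge weights, $\hom(G,H)$ becomes a partition function~\cite{FLS}, and one can
ask the same question. Lov\'asz~\cite{L06} treated positive vertex weights with
real edge weights, and Schrijver~\cite{S09} treated unit vertex weights with
complex edge weights. Cai and Govorov~\cite{CG} removed the restrictions on the
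weights. Without pinned vertices their theorem reads as follows; the terms are
defined in Section~\ref{sec:prelim}.

\begin{theorem}[Cai and Govorov]\label{thm:intro}
Let $H$ and $H'$ be twin-free weighted graphs over a field of characteristic
$0$, both directed or both undirected. If $\hom(G,H)=\hom(G,H')$ whenever $G$
is simple, then $H$ and $H'$ are isomorphic.
\end{theorem}

This paper gives a short proof of their general statement,
Theorem~\ref{thm:main}, in which some vertices of $G$ are labeled and pinned to
prescribed vertices of $H$ and $H'$.

The standard plan for such a theorem is due to Lov\'asz~\cite{L06}. One adds
pins in $H$ until the statement becomes accessible, and shows that the new pins
can be matched in $H'$. Here the plan meets two obstacles. The first is that
vertex weights can cancel in the matching step. This is overcome in~\cite{CG}
by showing that the relevant sum has equal terms. The same device appears in an
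approach of Goodall, Regts and Vena~\cite{GRV}, as explained
in~\cite[Section~6]{CG}. We keep both the plan and this device.

The second obstacle is that a simple test graph has no loops, no parallel edges
and no edges between labeled vertices, so the edge weights between pins cannot
be observed directly. Most of the proof in~\cite{CG} is spent here (Lemmas~5.1
and~6.1 there). If $H$ has $m$ vertices, each is pinned at least $2m^2$ times,
or $4m^2$ times in the directed case. A pigeonhole argument gives one map
$s\colon V(H)\to V(H')$, and a Vandermonde system gives a second map $\sigma$.
With the help of further systems one then shows that $s$ is bijective, that
$H'$ is twin-free, that the pins discarded by the pigeonhole argument agree
with $s$, that $\sigma$ preserves edge weights, and that $s=\sigma$.

Young~\cite{Y} generalized the isomorphism theorem to counting constraint
satisfaction problems. One of his proofs extends the argument just described.
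The other uses intertwiners of the automorphism group and does not restrict the
test instances. Liu and Meng~\cite[Theorem~F.5.2]{LM} prove a pinned version
without vertex weights, again for unrestricted instances. They also report that
the strengthening to simple instances fails for general constraint functions,
so the second obstacle is not a formality.

Our simplification is to ask for a different property of the pins. We call them
\emph{separating} if test graphs with one further label can tell any two
vertices of $H$ apart. This property concerns $H$ alone, and one explicit
product shows that it can be achieved (Lemma~\ref{lem:exists}). Once it holds,
the identity that is needed anyway for the matching step also produces the
isomorphism, provided we allow one extra edge in it (Lemmas~\ref{lem:sum}
and~\ref{lem:iso}). The pigeonhole argument, the map $s$, the claims about $s$
and the twin-freeness of $H'$ all drop out, and directed graphs need no separate
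treatment. Two smaller ideas are borrowed from~\cite{CG}: repeated pins stand in
for parallel edges, and nonzero vertex weights together with
$|V(H')|\le|V(H)|$ force a bijection.

\section{Preliminaries}\label{sec:prelim}

Fix a field $\bbF$ and write $[k]=\{1,\dots,k\}$. Graphs are finite, and are
either all directed or all undirected. In the undirected case, orientations
mentioned below are to be ignored.

A \emph{weighted graph} $H$ has a vertex set $V$, a weight
$\alpha(u)\in\bbF\setminus\{0\}$ for each $u\in V$, and a weight
$\beta(u,v)\in\bbF$ for each $(u,v)\in V^2$, with $\beta$ symmetric in the
undirected case. A second weighted graph $H'$ has vertex set $V'$. We write
$\alpha$ and $\beta$ for its weights too, since the arguments show which graph
is meant. An \emph{isomorphism} is a bijection preserving $\alpha$ and $\beta$.
Vertices $u,v$ are \emph{twins} if $\beta(u,\cdot)=\beta(v,\cdot)$ and
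$\beta(\cdot,u)=\beta(\cdot,v)$, and $H$ is \emph{twin-free} if this happens
only for $u=v$.

A \emph{$k$-labeled graph} has $k$ distinct vertices labeled $1,\dots,k$ and any
number of unlabeled ones. It is \emph{simple} if it has no loop, no two vertices
are joined by more than one edge (counting both directions), and no edge has two
labeled ends. As in~\cite{CG}, $\Simp[k]$ is the set of simple $k$-labeled
graphs. It is closed under the product $G_1G_2$, which glues disjoint copies of
$G_1$ and $G_2$ along equal labels.

For a tuple $x\in V^k$ and a $k$-labeled graph $G$, put
\[
\hom_x(G,H)=\sum_{\xi}\ \prod_{v\text{ unlabeled}}\alpha(\xi(v))
\prod_{uv\in E(G)}\beta(\xi(u),\xi(v)),
\]
where $\xi\colon V(G)\to V$ ranges over the maps that send the vertex labeled
$i$ to $x_i$ for all $i\in[k]$. For $k=0$ this is $\hom(G,H)$. Every tuple, even
the empty one, is regarded as belonging to a specified weighted graph, so we
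shorten the notation to $\hom_x(G)$. We write $xa$ for the concatenation of
tuples, and $\alpha(a)=\prod_i\alpha(a_i)$. Two identities are immediate from
the definition:
\begin{align}
\hom_x(G_1G_2)&=\hom_x(G_1)\hom_x(G_2),\label{eq:product}\\
\hom_x(G^\circ)&=\sum_{a\in V^n}\alpha(a)\hom_{xa}(G).\label{eq:erase}
\end{align}
In the second, $G$ is $(k+n)$-labeled and $G^\circ$ is $G$ with its last $n$
labels erased.

Two $k$-tuples, of the same or of different weighted graphs, are
\emph{equivalent}, written $x\sim y$, if $\hom_x(G)=\hom_y(G)$ for all
$G\in\Simp[k]$. Equivalent tuples remain equivalent when the same position is
deleted from both, as one sees from the graphs in which the corresponding
labeled vertex is isolated.

\section{Our results}

We prove the following theorem, which is Theorem~3.1 of~\cite{CG}.
Theorem~\ref{thm:intro} follows by taking $k=0$ and letting $H$ be the larger
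graph.

\begin{theorem}[Cai and Govorov]\label{thm:main}
Let $H$ and $H'$ be weighted graphs over a field $\bbF$ of characteristic $0$,
with $H$ twin-free and $m=|V|\ge|V'|$. Let $k\ge0$, $\varphi\in V^k$ and
$\psi\in(V')^k$, and suppose that
\[
\hom_\varphi(G,H)=\hom_\psi(G,H')\qquad\text{for all }G\in\Simp[k].
\]
Then $\psi=\sigma\circ\varphi$ for some isomorphism $\sigma$ from $H$ to $H'$.
\end{theorem}

The proof occupies Sections~\ref{sec:sum} and~\ref{sec:proof} and uses no
outside result. In Sections~\ref{sec:effective} and~\ref{sec:char} we read off
two refinements from it.

\begin{corollary}\label{cor:size}
Let $m\ge1$ and $n=\binom m2$. In Theorem~\ref{thm:main} it suffices to test the
graphs $G\in\Simp[k]$ with at most $n+4(m^2+1)m^n$ unlabeled vertices.
\end{corollary}

\begin{corollary}\label{cor:char}
Theorem~\ref{thm:main} also holds in characteristic $p>0$, provided $p$ does not
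divide the order of the group $\Aut(H,\varphi)$ of automorphisms of $H$ that fix
every entry of $\varphi$. In particular it holds when $p>m$.
\end{corollary}

\section{The Class Sum Argument}\label{sec:sum}

Equivalent tuples have the same total weight of extensions in each equivalence
class. This is a form of Dedekind's lemma on the independence of characters,
and it underlies the matching step in~\cite{L06,CG}. We observe that one edge
weight may be inserted into the sum.

\begin{lemma}\label{lem:sum}
Let $x\in V^k$ and $y\in(V')^k$ be equivalent, and let $c\in V^n$ with $n\ge0$.
Let $f$ be a function on $(k+n)$-tuples that is either the constant $1$, or
$f(z)=\beta(z_i,z_j)$ for fixed positions $i\ne j$ that are not both in $[k]$.
Then
\begin{equation}\label{eq:sum}
\sum_{a\in V^n:\ xa\sim xc}\alpha(a)f(xa)
=\sum_{b\in(V')^n:\ yb\sim xc}\alpha(b)f(yb).
\end{equation}
\end{lemma}

\begin{proof}
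Take any $G\in\Simp[k+n]$. In the second case for $f$, add an edge from label
$i$ to label $j$. Then erase the last $n$ labels. The result is in $\Simp[k]$,
because $G$ had no edge between $i$ and $j$, and at least one of them is now
unlabeled. So $x\sim y$ and~\eqref{eq:erase} give
\begin{equation}\label{eq:g}
\sum_{a\in V^n}\alpha(a)f(xa)g(xa)=\sum_{b\in(V')^n}\alpha(b)f(yb)g(yb)
\end{equation}
for the function $g(z)=\hom_z(G)$. These functions include the constant $1$ and
are closed under products by~\eqref{eq:product}. By linearity, \eqref{eq:g}
holds for every polynomial $g$ in them.

For each of the finitely many tuples $s$ of the form $xa$ or $yb$ with
$s\not\sim xc$, choose one of these functions, $g_s$, with $g_s(s)\ne g_s(xc)$.
Then
\[
g=\prod_s\frac{g_s-g_s(s)}{g_s(xc)-g_s(s)}
\]
is $1$ on the tuples equivalent to $xc$ and $0$ on every $s$. For this $g$,
\eqref{eq:g} is~\eqref{eq:sum}.
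\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Throughout this section $H$ is twin-free and $|V'|\le|V|=m$. Call a tuple $x$ of
$H$ \emph{separating} if, for $u,v\in V$, we have $xu\sim xv$ only when $u=v$.
We first prove the theorem for separating tuples, and then remove this
condition.

\begin{lemma}\label{lem:iso}
If $x\in V^k$ is separating and $y\in(V')^k$ is equivalent to $x$, then
$y=\sigma\circ x$ for some isomorphism $\sigma$ from $H$ to $H'$.
\end{lemma}

\begin{proof}
For $u\in V$ let $S_u=\{u'\in V': yu'\sim xu\}$. Since $x$ is separating, these
$m$ sets are disjoint, and \eqref{eq:sum} with $c=u$ and $f=1$ reads
\[
\alpha(u)=\sum_{u'\in S_u}\alpha(u').
\]
Thus no $S_u$ is empty. As $|V'|\le m$, each $S_u$ is a singleton
$\{\sigma(u)\}$, and $\sigma\colon V\to V'$ is a bijection that preserves
$\alpha$.

Now take $c=(u,v)$ in~\eqref{eq:sum}, allowing $u=v$. Deleting either of the
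last two positions shows that the only term on the left is $a=(u,v)$, and that
the only possible term on the right is $b=(\sigma(u),\sigma(v))$. The choice
$f=1$ shows that this term is present. Cancelling $\alpha(a)=\alpha(b)\ne0$, we
get $f(xa)=f(yb)$ for every $f$ allowed in Lemma~\ref{lem:sum}. In particular,
for all $u,v\in V$ and $i\in[k]$,
\[
\beta(u,v)=\beta(\sigma(u),\sigma(v)),\qquad
\beta(u,x_i)=\beta(\sigma(u),y_i),\qquad
\beta(x_i,u)=\beta(y_i,\sigma(u)).
\]
By the first equation $\sigma$ is an isomorphism. The other two then say that
$x_i$ and $\sigma^{-1}(y_i)$ are twins in $H$, so $y_i=\sigma(x_i)$.
\end{proof}

\begin{lemma}\label{lem:exists}
Every tuple $\varphi$ of $H$ has a separating extension $x=\varphi c$, where $c$
has length $\binom m2$.
\end{lemma}

\begin{proof}
Let $\{w,w'\}$ be a pair of distinct vertices. They are not twins, so for some
$t\in V$ one of the functions $\beta(\cdot,t)$, $\beta(t,\cdot)$ takes different
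values at $w$ and $w'$. Call this function $d_{ww'}=d_{w'w}$, and append $t$ to
$\varphi$ in a new position reserved for this pair. Let $x$ be the tuple
obtained after all pairs are treated, and let $\ell$ be its length.

Fix $w\in V$. The function on $V$ given by
\[
P(q)=\prod_{w'\ne w}\bigl(d_{ww'}(q)-d_{ww'}(w')\bigr)
=\sum_{S\subseteq V\setminus\{w\}}\lambda_S\prod_{w'\in S}d_{ww'}(q)
\]
is nonzero exactly at $q=w$; here the $\lambda_S\in\bbF$ come from expanding the
product. Let $G_S$ be the $(\ell+1)$-labeled graph with a single unlabeled
vertex, which receives an edge from label $\ell+1$ and, for each $w'\in S$, is
joined to the label reserved for $\{w,w'\}$ in the direction that contributes
$d_{ww'}$. These labels are distinct, so $G_S$ is simple. For every $u\in V$,
\[
\sum_S\lambda_S\hom_{xu}(G_S)=\sum_{q\in V}\alpha(q)P(q)\beta(u,q)
=\alpha(w)P(w)\,\beta(u,w).
\]
Hence $xu\sim xv$ implies $\beta(u,w)=\beta(v,w)$. Reversing the edge at label
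$\ell+1$ shows that it also implies $\beta(w,u)=\beta(w,v)$. Since $w$ was
arbitrary, $u$ and $v$ are then twins, and so $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a separating extension $\varphi c$ by Lemma~\ref{lem:exists}. Since
$\varphi\sim\psi$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:final}
\sum_{a:\ \varphi a\sim\varphi c}\alpha(a)
=\sum_{b:\ \psi b\sim\varphi c}\alpha(b).
\end{equation}
By Lemma~\ref{lem:iso} with $H$ in place of $H'$, each $\varphi a$ on the left
is the image of $\varphi c$ under an automorphism, so $\alpha(a)=\alpha(c)$. The
left side is therefore $N\alpha(c)$ for an integer $N\ge1$, and it is nonzero
because $\bbF$ has characteristic $0$. So some $\psi b$ is equivalent to
$\varphi c$. By Lemma~\ref{lem:iso}, $\psi b=\sigma\circ(\varphi c)$ for an
isomorphism $\sigma$ from $H$ to $H'$. The first $k$ entries give
$\psi=\sigma\circ\varphi$.
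\end{proof}

\section{Effective test families}\label{sec:effective}

Cai and Govorov use a finite family of test graphs to make complexity
dichotomies effective~\cite[Section~7]{CG}. The short proof also provides such a
family.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Write $\sim_r$ for agreement on simple graphs with at most $r$ unlabeled
vertices. This relation is also preserved by deleting a position. For extensions
of length $h$, the product in the proof of Lemma~\ref{lem:sum} has at most
$2m^h$ factors. So \eqref{eq:sum} holds with $\sim_r$ in place of $\sim$ as soon
as $x\sim_{h+2rm^h}y$.

Each $G_S$ has one unlabeled vertex, so the tuple $x$ of
Lemma~\ref{lem:exists} is separating even for $\sim_1$. For this $x$, the proof
of Lemma~\ref{lem:iso} can be run with the classes of $\sim_1$ and $h\le2$. It
then needs only $x\sim_r y$ with $r=2+2m^2$. Finally, we use~\eqref{eq:final}
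with the classes of this $\sim_r$ and $h=n$. This needs only
$\varphi\sim_R\psi$ with $R=n+2rm^n=n+4(m^2+1)m^n$.
\end{proof}

\section{Fields of finite characteristic}\label{sec:char}

Theorem~\ref{thm:main} is false in characteristic $p$ without a further
hypothesis~\cite[Section~8]{CG}. For unweighted graphs, Faben and
Jerrum~\cite{FJ} showed that homomorphism counts modulo $p$ distinguish graphs
with no automorphism of order $p$. G\"obel, Lagodzinski and Seidel~\cite{GLS}
give a version with pinned vertices. Corollary~\ref{cor:char} is a weighted
analogue of these results.

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The three lemmas hold over every field. The characteristic was used only to
show that the number $N$ of terms on the left of~\eqref{eq:final} is nonzero in
$\bbF$. Automorphisms preserve equivalence classes, so by Lemma~\ref{lem:iso}
the tuples $\varphi a$ in that sum form exactly the orbit of $\varphi c$ under
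$\Aut(H,\varphi)$. Hence $N$ divides $|\Aut(H,\varphi)|$, which in turn divides
$m!$.
\end{proof}

\end{document}
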